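\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\Lipc}{\operatorname{Lip}_c}

\title{The critical exponent for Sobolev extension domains with boundary of positive volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all exponents $1\le q\le p<\infty$ for which every Sobolev $(p,q)$-extension domain in $\R^n$, $n\ge3$, has boundary of measure zero. For $q<n-1$, the critical value of $p$ lies strictly between the Sobolev conjugates of $q$ in dimensions $n$ and $n-1$. For $n=3$ and $q=1$ it is the golden ratio.
\end{abstract}

\maketitle

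\section{Introduction}

A domain from which Sobolev functions can be extended has to be thick near its boundary. Haj\l asz, Koskela and Tuominen \cite{HKT} made this precise. If $1\le p<\infty$ and the functions of $W^{1,p}(\Omega)$ extend to $W^{1,p}(\R^n)$, then
\begin{equation}\label{density}
|\Omega\cap B(x,r)|\ge c\,r^n\qquad\text{for } x\in\overline\Omega,\ 0<r<1 .
\end{equation}
Hence $|\partial\Omega|=0$, by the Lebesgue density theorem. Outward cusps violate \eqref{density}, but they do admit extensions with a loss of integrability, see \cite{MP,KZ}. One therefore calls a domain $\Omega\subset\R^n$ a $(W^{1,p},W^{1,q})$-extension domain, $1\le q\le p<\infty$, if there is a bounded, not necessarily linear, extension operator from $W^{1,p}(\Omega)$ to $W^{1,q}(\R^n)$. Koskela, Ukhlov and Zhu \cite{KUZ} began the study of the following problem.

\begin{center}
\textit{For which $p$ and $q$ does every $(W^{1,p},W^{1,q})$-extension domain satisfy $|\partial\Omega|=0$?}
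\end{center}

They proved that the boundary is null if $q>n-1$, and for all $q$ if $n=2$. For $q<n-1$ and sufficiently large $p$, they constructed an extension domain with $|\partial\Omega|>0$. Koskela and Mishra \cite{KM} then showed that the boundary of a bounded extension domain is null if $q<n$ and $p<nq/(n-q)$. To our knowledge these are the best results so far. See also the recent account of Alvarado and Mishra \cite{AM}, who consider the question for Haj\l asz--Sobolev spaces. This leaves open the case $q=n-1$, $p\ge n(n-1)$, and, for each $q<n-1$, an interval of exponents $p$ beginning at $nq/(n-q)$.

For $1\le q<n-1$, the Sobolev conjugates of $q$ in dimensions $n$ and $n-1$ are
\[
q^*:=\frac{nq}{n-q}\qquad\text{and}\qquad q_*:=\frac{(n-1)q}{n-1-q}.
\]
The first is the bound of \cite{KM}. The second is the exponent from which on every outward cusp admits an extension \cite{KZ}. It turns out that neither is critical for our problem. Let $p_0=p_0(n,q)\in(q^*,q_*)$ be the positive solution of
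\begin{equation}\label{critical}
n\Big(\frac{p}{q^*}-1\Big)=\frac{q_*}{p}-1,
\end{equation}
that is,
\begin{equation}\label{explicit}
p_0=\frac{q}{2(n-q)}\bigg(n-1+\sqrt{(n-1)^2+\frac{4(n-1)(n-q)}{n-1-q}}\,\bigg).
\end{equation}

\begin{theorem}\label{thm:main}
Let $n\ge3$ and $1\le q\le p<\infty$.
\begin{enumerate}
\item If $q\ge n-1$, or if $q<n-1$ and $p\le p_0(n,q)$, then $|\partial\Omega|=0$ for every $(W^{1,p},W^{1,q})$-extension domain $\Omega\subset\R^n$.
\item If $q<n-1$ and $p>p_0(n,q)$, then there is a bounded domain $\Omega\subset\R^n$ with $|\partial\Omega|>0$ that admits a bounded linear extension operator from $W^{1,p}(\Omega)$ to $W^{1,q}(\R^n)$.
\end{enumerate}
\end{theorem}

For example, if $n=3$ and $q=1$, then $q^*=3/2$, $q_*=2$ and $p_0=(1+\sqrt5)/2$. The value of $p_0$ is due to the term $\|u\|_{L^p(\Omega)}$ in the Sobolev norm. Without this term, that is, for the homogeneous extension domains studied in \cite{KMZ}, both the critical exponent and the behaviour at it change.

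\begin{theorem}\label{thm:hom}
Let $n\ge3$ and $1\le q\le p<\infty$. If
\[
\frac1q-\frac1p<\frac1{n-1},
\]
then $|\partial\Omega|=0$ for every $(L^{1,p},L^{1,q})$-extension domain $\Omega\subset\R^n$. Otherwise there is a bounded domain with $|\partial\Omega|>0$ that admits a bounded linear extension operator from $L^{1,p}(\Omega)$ to $L^{1,q}(\R^n)$.
\end{theorem}

Our method has a parallel in the work of Eriksson-Bique, Koskela, Mal\'y and Zhu \cite{EKMZ} on pointwise inequalities in cuspidal domains. They regard a cusp as a stack of cross-sections. Each section is treated by $(n-1)$-dimensional estimates that do not depend on its size, and different sections are compared by averaging along the axis. We argue similarly for an arbitrary domain near a boundary point, with concentric spheres as the sections and with a range of averaging found by a stopping argument. Their sectionwise extension operator also enters our examples.

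Two further ingredients are borrowed. The set functions of Section \ref{sec:set} are variants of the one used in \cite{U,KUZ,KM}, and the arrangement of thin spikes around a fat Cantor set follows \cite{KUZ}. To reach exponents below $q_*$ we thread beads on the spikes, in the spirit of the classical domains made of rooms and passages.

\section{Definitions and Preliminaries}

We assume that $n\ge3$. The Lebesgue measure of a set $E$, in the appropriate dimension, is $|E|$. The open ball in $\R^{n-1}$ with center $0$ and radius $\rho$ is $D_\rho$, and $D_\infty:=\R^{n-1}$. The letters $c$ and $C$ stand for positive constants whose values may change. Unless stated otherwise, they depend only on $n,p,q$. We write $\Lipc(U)$ for the Lipschitz functions on $\R^n$ with compact support in $U$.

For an open set $O\subset\R^n$, let $L^{1,p}(O)$ consist of the functions $u\in L^1_{\rm loc}(O)$ with $\nabla u\in L^p(O;\R^n)$. For $\tau\ge0$ put
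\[
N_\tau(u;O):=\int_O\big(|\nabla u|^p+\tau|u|^p\big)\,dx .
\]
Thus $N_0^{1/p}$ is the seminorm of $L^{1,p}(O)$ and $N_1^{1/p}$ is the norm of $W^{1,p}(O)$.

\begin{defn}
A domain $\Omega\subset\R^n$ is a $(W^{1,p},W^{1,q})$-extension domain if there is a constant $C_\Omega$ such that every $u\in W^{1,p}(\Omega)$ agrees a.e.\ in $\Omega$ with some $v\in W^{1,q}(\R^n)$ satisfying $\|v\|_{W^{1,q}(\R^n)}\le C_\Omega\|u\|_{W^{1,p}(\Omega)}$. The $(L^{1,p},L^{1,q})$-extension domains are defined in the same way, with the homogeneous spaces and their seminorms.
\end{defn}

We treat the two notions together by means of a parameter $\theta$, where $\theta=1$ refers to Theorem \ref{thm:main} and $\theta=0$ to Theorem \ref{thm:hom}. In all the lemmas we assume that $1\le q<n-1$ and $q<p<\infty$, and we set
\begin{equation}\label{exponents}
\frac1k:=\frac1q-\frac1p,\qquad \beta:=\frac1p-\frac1{q_*}=\frac1{n-1}-\frac1k .
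\end{equation}
The function
\begin{equation}\label{Delta}
\Delta(p):=n\Big(\frac p{q^*}-1\Big)-\Big(\frac{q_*}p-1\Big)
\end{equation}
is strictly increasing, negative at $q^*$ and positive at $q_*$. Its zero is $p_0$.

On cross-sections we shall use two forms of the Sobolev inequality in dimension $n-1$. The first is
\begin{equation}\label{sphere}
\|f\|_{L^{q_*}(\Sph)}\le C\|f\|_{W^{1,q}(\Sph)} .
\end{equation}
The second includes an application of H\"older's inequality. For $0<\eta<\rho\le\infty$ and $f\in W^{1,q}(D_\rho)$,
\begin{equation}\label{disk}
\eta^{-1}\|f\|_{L^q(D_\eta)}\le C\|f\|_{L^{q_*}(D_\rho)}\le C\big(\|\nabla f\|_{L^q(D_\rho)}+\rho^{-1}\|f\|_{L^q(D_\rho)}\big).
\end{equation}

\section{Set functions}\label{sec:set}

We introduce two set functions that measure the local cost of extension. Fix an open set $O\subset\R^n$ and a number $\tau\ge0$. Given a bounded open set $U$ and a Lipschitz function $u$, call $v\in W^{1,q}(U)$ a \emph{competitor} for $u$ on $U$ if $v=u$ a.e.\ in $O\cap U$. Taking infima over all competitors, let
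\[
e_0(u,U):=\inf_v\int_U|\nabla v|^q\,dx,\qquad e_1(u,U):=\inf_v\int_U\big(|\nabla v|^q+|v|^q\big)\,dx .
\]
Both are finite, since $u$ is a competitor. Define
\begin{align*}
\Phi_{O,\tau}(U)&:=\sup\big\{e_0(u,U)^{k/q}:\ u\in\Lipc(U),\ N_\tau(u;O)\le1\big\},\\
\Psi_{O,\tau}(U)&:=\sup\big\{e_1(u,U)^{k/q}:\ 0\le u\in\Lipc(U),\ N_\tau(u;O)\le1\big\}.
\end{align*}
The subscripts are dropped when $O$ and $\tau$ are fixed. If $\Psi(U)<\infty$, homogeneity gives
\begin{equation}\label{homog}
e_1(u,U)^{1/q}\le\Psi(U)^{1/k}N_\tau(u;O)^{1/p}\qquad\text{for }0\le u\in\Lipc(U).
\end{equation}
The same holds for $e_0$ and $\Phi$, with no restriction on the sign of $u$.

\begin{lemma}\label{l:add}
If $U_1,U_2,\dots$ are pairwise disjoint open subsets of a bounded open set $U$, then $\sum_i\Phi(U_i)\le\Phi(U)$ and $\sum_i\Psi(U_i)\le\Psi(U)$.
\end{lemma}

\begin{proof}
The two proofs are the same, so consider $\Psi$. We may assume that the family is finite and that $\Psi(U)<\infty$. Let $u_i$ be admissible in the definition of $\Psi(U_i)$, and put
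\[
b_i:=e_1(u_i,U_i),\qquad \Sigma:=\sum_ib_i^{k/q},\qquad u:=\sum_ib_i^{k/(pq)}u_i .
\]
The supports are disjoint, so $N_\tau(u;O)\le\Sigma$. A competitor for $u$ on $U$ restricts to a competitor for $b_i^{k/(pq)}u_i$ on $U_i$. Hence
\[
e_1(u,U)\ge\sum_ib_i^{1+k/p}=\Sigma .
\]
Now \eqref{homog} gives $\Sigma\le\Psi(U)$, and we take the supremum over the $u_i$.
\end{proof}

From now on, let
\[
B:=B(0,5),\qquad S_1:=\{1<|y|<2\},\qquad S_2:=\{3<|y|<4\}.
\]

\begin{lemma}\label{l:blow}
Let $\Omega$ be a domain and $B_0$ a ball with $\Phi_{\Omega,\theta}(B_0)<\infty$. Then for a.e.\ $x_0\in B_0$, the sets $\Omega_r:=(\Omega-x_0)/r$ satisfy
\[
\limsup_{r\to0}\Phi_{\Omega_r,\theta r^p}(B)<\infty .
\]
\end{lemma}

\begin{proof}
The substitution $u\mapsto r^{1-n/p}u((\,\cdot-x_0)/r)$ shows that
\[
\Phi_{\Omega_r,\theta r^p}(B)=r^{-n}\Phi_{\Omega,\theta}(B(x_0,5r)).
\]
Let $Z$ be the set where the upper limit is infinite, and let $\Lambda>0$. Each $x_0\in Z$ is the center of a ball $B(x_0,5r)\subset B_0$ with $\Phi_{\Omega,\theta}(B(x_0,5r))>\Lambda r^n$. By the $5r$-covering theorem and Lemma \ref{l:add}, the outer measure of $Z$ is at most $C\Phi_{\Omega,\theta}(B_0)/\Lambda$. Let $\Lambda\to\infty$.
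\end{proof}

A bound for $\Phi$ controls only the gradient of an extension. The next lemma recovers the $L^q$-norm on one of the two shells.

\begin{lemma}\label{l:two}
For all $O$ and $\tau$ we have $\min\{\Psi(S_1),\Psi(S_2)\}\le C\,\Phi(B)$.
\end{lemma}

\begin{proof}
Assume that $\Phi(B)<\infty$. Let $u_i$ be admissible in the definition of $\Psi(S_i)$, $i=1,2$, and let $v$ be a competitor for $u_1-u_2$ on $B$. The functions $u_i$ are non-negative and have disjoint supports. So $v^+$ is a competitor for $u_1$ and $v^-$ is a competitor for $u_2$. At least one of $v^+$ and $v^-$ vanishes on half of $B$, and the Poincar\'e inequality applied to it gives
\[
\min_{i}e_1(u_i,S_i)\le C\int_B|\nabla v|^q\,dx .
\]
Since $N_\tau(u_1-u_2;O)\le2$, taking the infimum over $v$ yields $\min_ie_1(u_i,S_i)^{k/q}\le C\Phi(B)$. This holds for every pair $u_1,u_2$, which proves the claim.
\end{proof}

\section{Spikes}

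In this section, points of $\R^n$ are written as $(t,x)\in\R\times\R^{n-1}$. Our examples will be assembled from the following pieces.

\begin{defn}\label{d:spike}
Let $0<\varepsilon<1$ and $\theta\in\{0,1\}$. A domain $P$ with
\[
(-1,1)\times\{0\}\subset P\subset(-1,1)\times D_\varepsilon
\]
is an \emph{$(\varepsilon,\theta)$-spike} if there is a linear operator $F$ with the following property. Whenever $N_\theta(w;P)<\infty$ and $w=0$ on $P\cap\{t<0\}$, the function $Fw\in W^{1,q}(\R^n)$ agrees with $w$ a.e.\ on $P$, vanishes a.e.\ outside $(0,2)\times D_{2\varepsilon}$, and satisfies
\[
\|Fw\|_{W^{1,q}(\R^n)}\le\varepsilon\,N_\theta(w;P)^{1/p}.
\]
\end{defn}

Let $\psi\colon[-1,1]\to(0,1]$ be $1$-Lipschitz and put $T_\psi:=\{(t,x):|t|<1,\ |x|<\psi(t)\}$. Let $w\in W^{1,q}(T_\psi)$ vanish for $t<0$. As in \cite{EKMZ}, we extend each cross-section by an inversion and a cut-off. For $0<t<1$, set
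\[
E_\psi w(t,x):=
\begin{cases}
w(t,x),&|x|<\psi(t),\\[2pt]
\big(2-\frac{|x|}{\psi(t)}\big)\,w\big(t,\frac{\psi(t)^2}{|x|^2}x\big),&\psi(t)<|x|<2\psi(t),\\[2pt]
0,&|x|\ge2\psi(t).
\end{cases}
\]
For $1<t<2$ let $E_\psi w(t,x):=E_\psi w(2-t,x)$, and for $t\notin(0,2)$ let $E_\psi w(t,x):=0$.

\begin{lemma}\label{l:slice}
We have $E_\psi w\in W^{1,q}(\R^n)$ and
\[
\|E_\psi w\|_{W^{1,q}(\R^n)}\le C\big(\|\nabla w\|_{L^q(T_\psi)}+\|w/\psi\|_{L^q(T_\psi)}\big).
\]
\end{lemma}

\begin{proof}
The map $(t,x)\mapsto(t,\psi(t)^2x/|x|^2)$ fixes the Lipschitz surface $\{|x|=\psi(t)\}$ and takes $\{\psi<|x|<2\psi\}$ onto $\{\psi/2<|x|<\psi\}$. Because $|\psi'|\le1$, its differential and the inverse of its differential are bounded there by a dimensional constant. The cut-off factor has gradient at most $3/\psi$. The chain rule and a change of variables give the estimate on $\{t<1\}$, and the even reflection across $\{t=1\}$ preserves it.
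\end{proof}

In the homogeneous case a cusp with an exponential profile suffices.

\begin{lemma}\label{l:cusp}
If $p=q_*$, then an $(\varepsilon,0)$-spike exists for every $0<\varepsilon<1$.
\end{lemma}

\begin{proof}
Here $k=n-1$. For $0<\delta<\varepsilon$, take $\psi(t):=\delta e^{-\max\{t,0\}/\delta}$, $P:=T_\psi$ and $F:=E_\psi$. Let $w$ be as in Definition \ref{d:spike}. Since $P$ is a bounded Lipschitz domain, $w\in W^{1,p}(P)$.

For a.e.\ $y\in D_1$, the function $f(t):=w(t,\psi(t)y)$ is absolutely continuous, with $f(0)=0$ and $|f'(t)|\le2|\nabla w(t,\psi(t)y)|$. Let $\lambda:=(n-1)/\delta$. An integration by parts, followed by H\"older's inequality, gives
\[
\int_0^1|f|^pe^{-\lambda t}\,dt\le\Big(\frac p\lambda\Big)^p\int_0^1|f'|^pe^{-\lambda t}\,dt .
\]
Integrating in $y$, we obtain $\|w\|_{L^p(P)}\le C\delta\|\nabla w\|_{L^p(P)}$. Moreover, $\|1/\psi\|_{L^k(P)}\le C$ and $|P|^{1/k}\le C\delta$. Hence Lemma \ref{l:slice} and H\"older's inequality yield
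\[
\|Fw\|_{W^{1,q}(\R^n)}\le C\delta\|\nabla w\|_{L^p(P)}.
\]
It remains to take $\delta$ small.
\end{proof}

For $p<q_*$ we use a tube that carries beads. The $L^p$-norm of a function on the beads will control the function on the much thinner tube.

\begin{lemma}\label{l:beads}
If $p_0<p<q_*$, then an $(\varepsilon,1)$-spike exists for every $0<\varepsilon<1$.
\end{lemma}

\begin{proof}
Let $m$ be a positive integer and $\ell:=1/m$. Let $\eta$ and $\rho$, to be chosen later, satisfy
\begin{equation}\label{order}
0<\eta<\rho<\min\{\ell/3,\varepsilon\}.
\end{equation}
For $1\le i\le m$, let $I_i:=((i-1)\ell,i\ell)$, and let $J_i$ be the concentric open interval of length $\rho$. Define
\[
T:=(-1,1)\times D_\eta,\qquad G_i:=J_i\times D_\rho,\qquad G:=\bigcup_{i=1}^mG_i,\qquad P:=T\cup G .
\]
Write $A:=\eta^{n-1}$, so that $|T|\le CA$ and $|G|\le C\rho^n/\ell$. All our estimates will be in terms of
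\[
X_1:=\rho^{-1}\Big(\frac{\rho^n}\ell\Big)^{1/k},\qquad
X_2:=A^{1/q_*}\Big(\frac\ell{\rho^n}\Big)^{1/p},\qquad
X_3:=\frac\ell\eta\,A^{1/k}=\ell A^{-\beta}.
\]

Let $w\in W^{1,p}(P)$ vanish for $t<0$, and normalize it by $N_1(w;P)\le1$. We first extend from the beads. Rescaling a fixed linear extension operator for a cylinder, we obtain functions $W_i\in W^{1,q}(\R^n)$ with compact support in $I_i\times D_{2\rho}$ such that $W_i=w$ on $G_i$ and
\[
\|W_i\|_{W^{1,q}(\R^n)}^q\le C\int_{G_i}\big(|\nabla w|^q+\rho^{-q}|w|^q\big).
\]
By H\"older's inequality, their sum $W$ satisfies
\begin{equation}\label{W}
\|W\|_{W^{1,q}(\R^n)}\le C\rho^{-1}|G|^{1/k}\le CX_1 .
\end{equation}
With the constant profile $\psi\equiv\eta$, set
\[
Fw:=W+E_\eta\big((w-W)|_T\big).
\]
Clearly $Fw=w$ on $T$. For $t\in J_i$ the section $(w-W)(t,\cdot)$ vanishes on $D_\eta$, so the second summand vanishes on $G_i$. Thus $Fw=w$ on $P$. The condition on the support of $Fw$ holds by \eqref{order}.

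Applying \eqref{disk} on the full hyperplanes $\{t\}\times\R^{n-1}$, we get $\eta^{-1}\|W\|_{L^q(T)}\le C\|\nabla W\|_{L^q(\R^n)}$. Also $\|\nabla w\|_{L^q(T)}\le CA^{1/k}\le CX_3$. Therefore Lemma \ref{l:slice} and \eqref{W} give
\begin{equation}\label{Fw}
\|Fw\|_{W^{1,q}(\R^n)}\le C\big(X_1+X_3+\eta^{-1}\|w\|_{L^q(T)}\big).
\end{equation}

To estimate the last term, let $c_i$ be the mean value of $w$ on $G_i$. Then $|c_i|^q\le C\rho^{-n}\int_{G_i}|w|^q$. By \eqref{disk} on the sections of $G_i$ and the Poincar\'e inequality on $G_i$,
\[
\eta^{-q}\int_{J_i\times D_\eta}|w-c_i|^q\le C\int_{G_i}|\nabla w|^q .
\]
Along the axis we use the elementary inequality
\[
\int_{I_i}|f|^q\le C\,\frac\ell\rho\int_{J_i}|f|^q+C\ell^q\int_{I_i}|f'|^q
\]
with $f=w(\cdot,x)-c_i$, $x\in D_\eta$. Together, these estimates give
\[
\eta^{-q}\int_{I_i\times D_\eta}|w|^q\le C\bigg(\frac{\ell A^{q/q_*}}{\rho^n}\int_{G_i}|w|^q+\frac\ell\rho\int_{G_i}|\nabla w|^q+\frac{\ell^q}{\eta^q}\int_{I_i\times D_\eta}|\nabla w|^q\bigg).
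\]
Sum over $i$, and apply H\"older's inequality on $G$ and on $T$. Since $(\ell/\rho)^{1/q}\le\rho^{-1}$, the three terms lead to $X_2$, $X_1$ and $X_3$, respectively. Hence, by \eqref{Fw},
\begin{equation}\label{three}
\|Fw\|_{W^{1,q}(\R^n)}\le C(X_1+X_2+X_3).
\end{equation}

We now choose the parameters. Fix $\delta>0$. Since $\beta>0$, we can define $A$ and $\rho$ in terms of $\ell=1/m$ by
\[
\ell=\delta A^\beta,\qquad \rho^n=\delta^{-p}\ell A^{p/q_*}.
\]
Then $X_2=X_3=\delta$, and $A$ and $\rho$ tend to $0$ as $m\to\infty$. Furthermore, $X_1=C(\delta)A^\gamma$, where
\[
\gamma=\Big(\beta+\frac p{q_*}\Big)\Big(\frac1k-\frac1n\Big)-\frac\beta k
=\frac1{q_*}\Big(\frac p{q^*}-1\Big)-\frac\beta n=\frac{\Delta(p)}{nq_*}>0 .
\]
So $X_1\to0$. We have $k>n-1$, and thus $\rho/\ell=X_1^k\rho^{k-n+1}\to0$. Finally,
\[
\rho^n=\delta^{1-p}A^{\beta+p/q_*},\qquad \eta^n=A^{n/(n-1)},\qquad \beta+\frac p{q_*}<\frac1{n-1}+1,
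\]
and thus $\eta/\rho\to0$. Consequently \eqref{order} holds for large $m$. The lemma follows from \eqref{three} if we first take $\delta$ small and then $m$ large.
\end{proof}

\section{Proof of the Main theorems}

A model case explains why the boundary should be null. Suppose that $O$ is a tube with a small cross-section $A$ that crosses a shell. A radial bump of height $1$ and width $s$ has $p$-energy about $As^{1-p}$ in $O$. By \eqref{sphere}, each of its extensions has $q$-energy at least about $sA^{q/q_*}$. In view of Lemma \ref{l:add}, a typical subshell of width $s$ has $\Psi\le Cs$. For $\tau=0$, these three facts are compatible with \eqref{homog} only if $s\le CA^\beta$. When $\beta>0$, a somewhat wider bump thus gives a contradiction.

For a general open set we have to find a place and a scale at which it resembles such a tube. We also have to control the $L^p$-norm of the bump, which may be concentrated on very few spheres. The following lemma serves the second purpose.

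\begin{lemma}\label{l:avg}
Suppose that $q^*\le p\le q_*$. Let $0<s\le1/16$, and let $U:=\{y:||y|-t_0|<2s\}$ be contained in $\{1<|y|<4\}$. If $v\in W^{1,q}(U)$, $0\le v\le1$ and $\mathcal E:=\int_U(|\nabla v|^q+v^q)$, then
\[
\int_Uv^p\,dy\le C\Big(\mathcal E^{q^*/q}+s\,(\mathcal E/s)^{p/q}\Big).
\]
\end{lemma}

\begin{proof}
We average over the radii. For $\omega\in\Sph$, put
\[
\bar v(\omega):=\frac1{4s}\int_{t_0-2s}^{t_0+2s}v(t\omega)\,dt,\qquad z(t\omega):=v(t\omega)-\bar v(\omega).
\]
Jensen's inequality gives $\|\bar v\|^q_{W^{1,q}(\Sph)}\le C\mathcal E/s$. Since $p\le q_*$, it follows from \eqref{sphere} that
\[
\int_U\bar v(y/|y|)^p\,dy\le Cs\,(\mathcal E/s)^{p/q}.
\]
It also follows that $\int_U|\nabla z|^q\le C\mathcal E$. The Poincar\'e inequality on the radial segments gives $\int_U|z|^q\le Cs^q\mathcal E$.

Reflect $z$ in the radial variable across the two boundary spheres of $U$. Then multiply by a radial cut-off that equals $1$ on $U$, vanishes for $||y|-t_0|\ge3s$, and has gradient at most $1/s$. The Sobolev inequality in $\R^n$ yields
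\[
\|z\|_{L^{q^*}(U)}\le C\big(\|\nabla z\|_{L^q(U)}+s^{-1}\|z\|_{L^q(U)}\big)\le C\mathcal E^{1/q}.
\]
As $|z|\le1$ and $p\ge q^*$, we conclude that $\int_U|z|^p\le C\mathcal E^{q^*/q}$. Adding the estimates for $\bar v$ and $z$ completes the proof.
\end{proof}

We come to the central estimate.

\begin{lemma}\label{l:main}
Let $q<p<q_*$ and $\Lambda\ge1$. There is $\varepsilon_0=\varepsilon_0(n,p,q,\Lambda)>0$ with the following property. Let $S=\{b<|y|<b+1\}$ with $b\in\{1,3\}$, and let $O$ be an open set that meets each sphere $\{|y|=t\}$, $b<t<b+1$. Assume that either $\tau=0$, or $p=p_0$ and $0<\tau\le\varepsilon_0$. If $\Psi_{O,\tau}(S)\le\Lambda$, then $|O\cap S|\ge\varepsilon_0$.
\end{lemma}

\begin{proof}
Let $M\ge1$ be a number to be fixed at the end. In this proof, $c$ and $C$ may depend on $n,p,q,\Lambda$, but not on $M$. Put
\[
a(t):=\mathcal H^{n-1}\big(\{\omega\in\Sph:t\omega\in O\}\big),\qquad A(s):=(s/M)^{1/\beta}.
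\]
Suppose that
\begin{equation}\label{small}
|O\cap S|<A(1/8)/32 .
\end{equation}
We shall reach a contradiction when $M$ is large and $\tau$ is small.

\smallskip
\emph{Step 1: choice of the place.} Write $U(t,s):=\{y:||y|-t|<2s\}$. Consider those $t\in[b+\frac14,b+\frac34]$ for which $\Psi(U(t,s))>50\Lambda s$ for some $0<s\le1/8$. By the $5r$-covering theorem on the line and Lemma \ref{l:add}, they form a set of outer measure at most $20\Lambda/(50\Lambda)<1/2$. Hence there is $t_0\in[b+\frac14,b+\frac34]$ such that
\begin{equation}\label{place}
\Psi(U(t_0,s))\le50\Lambda s\qquad\text{for all }0<s\le1/8 .
\end{equation}

\emph{Step 2: choice of the scale.} Say that $s\in(0,1/8]$ is \emph{thick} if
\[
\big|\{t\in(t_0-s,t_0+s):a(t)\ge A(s)\}\big|\ge s/4 .
\]
Since $O$ is open and meets the sphere $\{|y|=t_0\}$, the function $a$ has a positive lower bound near $t_0$. So all sufficiently small $s$ are thick. On the other hand, $\int_b^{b+1}a\le|O\cap S|$, and so $1/8$ is not thick, by \eqref{small}. We may therefore fix $s\in\{2^{-4},2^{-5},\dots\}$ such that $s$ is thick and $2s$ is not. Write $A:=A(s)$ and $U:=U(t_0,s)$. Note that
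\begin{equation}\label{scale}
s=MA^\beta .
\end{equation}

\emph{Step 3: the test function.} Because $2s$ is not thick, there are compact sets
\[
H_-\subset(t_0-2s,t_0-s),\qquad H_+\subset(t_0+s,t_0+2s),
\]
each of measure at least $s/2$, on which $a<2^{1/\beta}A$. Define
\[
u(y):=\int_0^{|y|}\Big(\frac{\chi_{H_-}(t)}{|H_-|}-\frac{\chi_{H_+}(t)}{|H_+|}\Big)\,dt .
\]
Then $u\in\Lipc(U)$, $0\le u\le1$, and $u(y)=1$ for $||y|-t_0|\le s$. In polar coordinates we see that
\begin{equation}\label{grad}
\int_O|\nabla u|^p\,dy\le CAs^{1-p}.
\end{equation}

Let $v$ be a competitor for $u$ on $U$. For a.e.\ $t\in(t_0-s,t_0+s)$, the function $\omega\mapsto v(t\omega)$ belongs to $W^{1,q}(\Sph)$ and equals $1$ on a set of measure $a(t)$. By \eqref{sphere},
\[
a(t)^{q/q_*}\le C\|v(t\,\cdot)\|^q_{W^{1,q}(\Sph)}.
\]
Integrate in $t$ and use the thickness of $s$. It follows that
\begin{equation}\label{lower}
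h:=\frac{e_1(u,U)}s\ge cA^{q/q_*}>0 .
\end{equation}

\emph{Step 4: the contradiction.} Since $p/k=p/q-1$, we obtain from \eqref{homog}, \eqref{place} and \eqref{grad} that
\begin{equation}\label{upper}
h^{p/q}\le\frac Cs\,N_\tau(u;O)\le CAs^{-p}+\frac{C\tau}s\int_Ou^p\,dy .
\end{equation}
By \eqref{scale} and \eqref{lower},
\[
As^{-p}=M^{-p}A^{p/q_*}\le CM^{-p}h^{p/q}.
\]

It remains to estimate the last term of \eqref{upper} when $\tau>0$, in which case $p=p_0$. Choose a competitor $v$ for $u$ on $U$ with $\int_U(|\nabla v|^q+|v|^q)\le2sh$. After a truncation, $0\le v\le1$. Lemma \ref{l:avg} gives
\[
\frac1s\int_Ou^p\,dy\le\frac1s\int_Uv^p\,dy\le C\big(s^{q^*/n}h^{q^*/q}+h^{p/q}\big),
\]
where we used $q^*/q-1=q^*/n$. Equation \eqref{critical} says precisely that
\[
\frac{\beta q^*}n=\frac{p-q^*}{q_*},
\]
and this number is positive. Hence, by \eqref{scale} and \eqref{lower},
\[
s^{q^*/n}=M^{q^*/n}A^{(p-q^*)/q_*}\le CM^{q^*/n}h^{(p-q^*)/q}.
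\]

Insert these estimates into \eqref{upper} and divide by $h^{p/q}$. In both cases we arrive at
\[
1\le C_1\big(M^{-p}+\tau M^{q^*/n}\big),\qquad C_1=C_1(n,p,q,\Lambda).
\]
Now fix $M\ge1$ with $C_1M^{-p}\le1/3$. Then fix $\varepsilon_0>0$ with $C_1\varepsilon_0M^{q^*/n}\le1/3$ and $\varepsilon_0\le A(1/8)/32$. For $\tau\le\varepsilon_0$ the last displayed inequality is false. So \eqref{small} cannot hold, and $|O\cap S|\ge\varepsilon_0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:hom}]
We first prove the assertions that the boundary is null. Let $\Omega$ be an extension domain of type $\theta$, with exponents in the stated range, and let $B_0$ be any ball. For every $u\in\Lipc(B_0)$ there is $v\in W^{1,q}(B_0)$ with $v=u$ a.e.\ in $\Omega\cap B_0$ and
\begin{equation}\label{local}
\|\nabla v\|_{L^q(B_0)}\le C_\Omega N_\theta(u;\Omega)^{1/p}.
\end{equation}
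By H\"older's inequality, this property persists, with a different constant, if $q$ is decreased or $p$ is increased. Both $q_*$ and, by \eqref{explicit}, $p_0(n,q)$ tend to infinity as $q\uparrow n-1$. We may therefore assume that $q<n-1$, and that
\[
p=p_0\quad\text{if }\theta=1,\qquad q<p<q_*\quad\text{if }\theta=0 .
\]
Inequality \eqref{local} shows that $\Phi_{\Omega,\theta}(B_0)<\infty$.

Suppose that $|\partial\Omega\cap B_0|>0$. The set $\Omega$ has density zero at a.e.\ point of its complement. Choose such a point $x_0\in\partial\Omega\cap B_0$ at which the conclusion of Lemma \ref{l:blow} also holds. By Lemma \ref{l:two}, there is $\Lambda\ge1$ such that, for every small $r$, at least one of the shells $S\in\{S_1,S_2\}$ satisfies
\[
\Psi_{\Omega_r,\theta r^p}(S)\le\Lambda .
\]
Since $\Omega$ is connected and $x_0\in\partial\Omega$, the set $\Omega_r$ meets all the spheres $\{|y|=t\}$, $0<t<5$, when $r$ is small. Lemma \ref{l:main} now gives $|\Omega_r\cap B|\ge\varepsilon_0$ for all small $r$. This contradicts the choice of $x_0$. As $B_0$ was arbitrary, $|\partial\Omega|=0$.

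\smallskip
We turn to the examples. In both theorems they concern only $q<n-1$. Our domain will be bounded, so an extension operator for one value of $p$ also works for all larger values. Hence we may assume that $p_0<p<q_*$ if $\theta=1$, and that $p=q_*$ if $\theta=0$.

Let $K\subset[0,1]^{n-1}$ be a compact, nowhere dense set of positive $(n-1)$-dimensional measure. Choose distinct points $x_j\in(-1,2)^{n-1}\setminus K$ whose set of accumulation points is exactly $K$. Then choose $0<\varepsilon_j<2^{-j}$ so that the balls $x_j+D_{2\varepsilon_j}$ are pairwise disjoint and contained in $(-1,2)^{n-1}\setminus K$. By Lemmas \ref{l:cusp} and \ref{l:beads}, there is an $(\varepsilon_j,\theta)$-spike for each $j$. Let $P_j$ be its translate by $(0,x_j)$, and let $F_j$ be the correspondingly translated operator. Define
\[
Q:=(-1,0)\times(-1,2)^{n-1},\qquad \Omega:=Q\cup\bigcup_jP_j .
\]
This is a bounded domain. It is disjoint from $(0,1)\times K$ and contains all the segments $(0,1)\times\{x_j\}$. Therefore $(0,1)\times K\subset\partial\Omega$, and $|\partial\Omega|>0$.

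Let $N_\theta(u;\Omega)<\infty$. Fix a bounded linear extension operator $E_Q\colon W^{1,p}(Q)\to W^{1,p}(\R^n)$ whose values are supported in a fixed ball. With $u_Q$ denoting the mean value of $u$ on $Q$, put
\[
u_0:=E_Q(u|_Q)\quad\text{if }\theta=1,\qquad u_0:=u_Q+E_Q(u|_Q-u_Q)\quad\text{if }\theta=0 .
\]
The function $w:=u-u_0$ vanishes on $Q$ and satisfies $N_\theta(w;\Omega)\le CN_\theta(u;\Omega)$. For $\theta=0$ this uses the Poincar\'e inequality on $Q$. Set
\[
Eu:=u_0+\sum_jF_j(w|_{P_j}).
\]
Since $\sum_j\varepsilon_j\le1$, the series converges in $W^{1,q}(\R^n)$, and its sum has norm at most $CN_\theta(u;\Omega)^{1/p}$. By H\"older's inequality, the same bound holds for $\|u_0\|_{W^{1,q}(\R^n)}$ if $\theta=1$, and for $\|\nabla u_0\|_{L^q(\R^n)}$ if $\theta=0$. Every term of the series vanishes on $Q$. On $P_j$ only the $j$th term can be non-zero, and it equals $w$ there. Thus $Eu=u$ a.e.\ on $\Omega$, and $E$ is the required bounded linear extension operator.
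\end{proof}

\end{document}
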